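\documentclass{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\fn}{\mathfrak n}
\newcommand{\vp}{\varphi}
\newcommand{\Aplus}{\mathbb A^+_{\Qp}}
\newcommand{\Bplus}{\mathbb B^+_{\Qp}}
\newcommand{\Brig}{\mathbb B^+_{\mathrm{rig},\Qp}}
\newcommand{\Bt}{\widetilde{\mathbb B}^+_{\mathrm{rig}}}
\newcommand{\BdR}{\mathbb B_{\mathrm{dR}}}
\newcommand{\Dcris}{\mathbb D_{\mathrm{cris}}}
\newcommand{\Nrig}{\NN_{\mathrm{rig}}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\DeclareMathOperator{\uCol}{\underline{\mathrm{Col}}}
\DeclareMathOperator{\Gal}{Gal}
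\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\image}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Wach modules and cyclotomic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a crystalline representation of $G_{\Qp}$ with non-negative Hodge--Tate weights. We give a short proof of the theorem of Lei, Loeffler and Zerbes on the elementary divisors of $(\vp^*\Nrig(V))^{\psi=0}$ inside $\calH(\Gamma)\otimes\Dcris(V)$. By the Chinese remainder theorem, the problem reduces to finding the minimal polynomial of one operator on the field $\Qp(\mu_{p^n})$. No refinement of $V$ is needed. We then recover their description of the images of the Coleman maps and of the $p$-adic regulator, without using the explicit reciprocity law.
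\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Fix an odd prime $p$, and write $\Gamma=\Gal(\Qp(\mu_{p^\infty})/\Qp)=\Delta\times\Gamma_1$, with $\Delta$ of order $p-1$ and $\Gamma_1\cong\Zp$. Let $E/\Qp$ be a finite extension, and let $V$ be an $E$-linear crystalline representation of $G_{\Qp}$ with Hodge--Tate weights $0\le r_1\le\dots\le r_d$.

If $V$ has no trivial quotient, its Iwasawa cohomology is the $\psi=1$ part of the Wach module $\NN(V)$, and Perrin-Riou's regulator $\calL_V$ is the composite
\[
 \NN(V)^{\psi=1}\xrightarrow{\ 1-\vp\ }(\vp^*\NN(V))^{\psi=0}
 \hookrightarrow(\Brig)^{\psi=0}\otimes\Dcris(V)\cong\calH(\Gamma)\otimes\Dcris(V);
\]
see \cite{Be03}. Here $\calH(\Gamma)$ is the distribution algebra of $\Gamma$. The second module is free over the Iwasawa algebra, and the coordinates of the first arrow are the Coleman maps $\uCol_1,\dots,\uCol_d$ of Lei, Loeffler and Zerbes \cite{LLZ10}. For modular forms, these maps give bounded $p$-adic $L$-functions, and their images enter the corresponding main conjectures.

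In \cite{LLZ11}, the same authors describe both arrows. Their main theorem gives the elementary divisors of the second one. Its proof develops de Rham and Sen modules for $(\vp,\Gamma)$-modules over $\Brig$, filters the Wach module by means of a non-critical refinement, and controls the Hodge filtrations on the quotients in order to split the resulting extensions. They then determine the image of the first arrow using Perrin-Riou's explicit reciprocity law \cite{PR94,Co98}.

\subsection{Main results}

We give direct proofs of these results, keeping the lettering of \cite{LLZ11}. Let $\chi$ be the cyclotomic character and $\gamma$ a topological generator of $\Gamma_1$. Put $X=\gamma-1$, $u=\chi(\gamma)$, $\chi_0=\chi|_\Delta$ and $\calH_E(\Gamma)=E\otimes\calH(\Gamma)$, and for $k\ge0$ let
\[
 \fn_k=\prod_{j=0}^{k-1}\frac{\log(u^{-j}(1+X))}{1+X-u^j},
 \qquad
 \lambda_k=\prod_{j=0}^{k-1}\Big(\frac{\log(1+X)}{\log u}-j\Big).
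\]
The main theorem is the following. It requires no further hypothesis on $V$.

\begin{lettertheorem}[Theorem \ref{thm:main}]\label{A}
There is an isomorphism of $\calH_E(\Gamma)$-modules
\[
 \frac{\calH(\Gamma)\otimes\Dcris(V)}{(\vp^*\Nrig(V))^{\psi=0}}\cong\bigoplus_{i=1}^d\calH_E(\Gamma)/\fn_{r_i}.
\]
That is, the elementary divisors of this quotient are $\fn_{r_1},\dots,\fn_{r_d}$.
\end{lettertheorem}

As in \cite{LLZ11}, we start from Berger's description of $Q=(\Brig\otimes\Dcris(V))/\Nrig(V)$ as a module over $\Brig$. Each isotypical component of the quotient in Theorem~\ref{A} is $Q$ with a twisted action of $\gamma$. Instead of filtering $Q$ by subspaces of $\Dcris(V)$, we decompose it according to roots of unity and filter each factor by order of vanishing. The graded pieces are sums of cyclotomic fields. They are killed by pairwise coprime polynomials in $\gamma$, so no extension problem arises. The whole argument is in \S\ref{sect:main}, and it also covers representations having no non-critical refinement (Remark~\ref{rem:critical}).

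We next solve the equation $(1-\vp)y=x$ in the Wach module, by inspecting Taylor expansions at the $p$-th roots of unity. In the remaining statements, \emph{no eigenvalue of $\vp$ on $\Dcris(V)$ lies in $p^\ZZ$}, as in \cite{LLZ11}, and $\eta$ is a character of $\Delta$.

\begin{lettertheorem}[Theorem \ref{thm:exact}]\label{B}
Evaluation at the characters $\chi^j\chi_0^{-j}\eta$ gives an exact sequence
\[
 0\to\NN(V)^{\psi=1,\eta}\xrightarrow{1-\vp}(\vp^*\NN(V))^{\psi=0,\eta}\to
 \bigoplus_{j=0}^{r_d-1}(\Dcris(V)/V_{j,\eta})(\chi^j\chi_0^{-j}\eta)\to0,
\]
where the subspace $V_{j,\eta}$ of Definition~\ref{def:V} has the same dimension as $\Fil^{-j}\Dcris(V)$.
\end{lettertheorem}

Theorem~\ref{thm:exact} in fact gives the cokernel for arbitrary Frobenius eigenvalues. Three consequences follow quickly.

\begin{lettertheorem}[Corollary \ref{cor:col}]\label{C}
The image of $\uCol_i^\eta$ is the ideal of $\calO_E[[X]][1/p]$ generated by $\omega_i^\eta=\prod_{j\in I_i^\eta}(1+X-u^j)$, for a subset $I_i^\eta$ of $\{0,\dots,r_d-1\}$.
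\end{lettertheorem}

\begin{lettertheorem}[Corollary \ref{cor:reg}]\label{D}
The quotient of $\calH(\Gamma)\otimes\Dcris(V)$ by the $\calH_E(\Gamma)$-span of $\image(\calL_V)$ has elementary divisors $\lambda_{r_1},\dots,\lambda_{r_d}$.
\end{lettertheorem}

\begin{lettertheorem}[Corollary \ref{cor:int}]\label{E}
If the Coleman maps are defined by an integral basis for a lattice $T\subset V$, then the image of $\HIw(\Qp,T)^\eta$ under $\uCol_i^\eta$ has finite index in $\omega_i^\eta\calO_E[[X]]$. If $d=2$ and $r_1=0$, as for modular forms, then $I_1^\eta\cap I_2^\eta=\varnothing$.
\end{lettertheorem}

The closest later work is Perrin-Riou's note \cite{PR20}, which gives a short proof of Theorem~\ref{D} and extends it to semistable representations. She observes that the annihilator of the cokernel has only simple zeros, so that the determinant determines the elementary divisors. The same phenomenon makes our filtration split. Her proof takes both the determinant and the annihilator from consequences of the reciprocity law, whereas here they come out of the calculation. A different approach describes modules of this kind by interpolation conditions at characters of all $p$-power conductors. This is done for Rankin--Selberg products in \cite[\S4]{BLLV}, and in \cite{PR23} Perrin-Riou studies the modules so defined, and their elementary divisors, by constructing bases from infinite products.

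Several of our tools are borrowed. The twisted action of $\gamma$ is a standard device for studying the kernel of $\psi$; see \cite{CC98}. Lemma~\ref{lem:cyc} is a form of the known compatibility of the Mellin transform with cyclotomic polynomials (\cite[Theorem 5.4]{LLZ10}, \cite[\S2]{LLZ17}). D\'evissage to twists of cyclotomic fields appears in Nakamura's computation of the determinant of the big exponential map \cite{Na14}, which also avoids the reciprocity law. The geometric series of Lemma~\ref{lem:series} is used in \cite[\S2.2]{PR94} and \cite[\S4]{LLZ10}, and the Taylor expansions of \S\ref{sect:image} are those behind the formulae of \cite{Be03} and \cite[Appendix B]{LZ14}.

\subsection{Setup and notation}

Unadorned tensor products are over $\Qp$, and $\chi$ has Hodge--Tate weight $1$.

\subsubsection{Fontaine rings}

We write $R=\Brig$ for the Fr\'echet algebra of series in $\Qp[[\pi]]$ converging on the open unit disc. It contains $\Aplus=\Zp[[\pi]]$, $\Bplus=\Aplus[1/p]$ and $t=\log(1+\pi)$. The actions of $\vp$ and of $\sigma\in\Gamma$ send $1+\pi$ to $(1+\pi)^p$ and $(1+\pi)^{\chi(\sigma)}$. Each of these three rings is free over its image under $\vp$, with basis $(1+\pi)^a$ for $a$ in any set of representatives of $\Zp/p\Zp$. The operator $\psi$ satisfies $\psi\vp=1$ and kills $(1+\pi)^a\vp(R)$ for $a\in\Zp^\times$.

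For $n\ge1$, let $\Phi_n$ be the $p^n$-th cyclotomic polynomial, $q_n=\Phi_n(1+\pi)$ and $q=q_1$. Then $t/\pi=\prod_{n\ge1}(q_n/p)$, and $R/q_n$ is the field $K_n=\Qp(\mu_{p^n})$ with its Galois action.

\subsubsection{Iwasawa algebras and isotypical components}

Let $H=E\otimes\calH(\Gamma_1)$ be the ring of series in $E[[X]]$ converging on the open unit disc, and $\Lambda=\calO_E[[X]][1/p]$. The idempotents $e_\eta=\frac1{p-1}\sum_{\sigma\in\Delta}\eta^{-1}(\sigma)\sigma$ decompose $\calH_E(\Gamma)$ into $p-1$ copies of $H$; we write $M^\eta=e_\eta M$. We identify $\calH(\Gamma)$ with $R^{\psi=0}$ by the Mellin transform $f\mapsto f\cdot(1+\pi)$, which is a topological isomorphism.

\subsubsection{Elementary divisors}

Let $A$ be $R$ or $H$. We use three standard facts about functions on the open disc; see \cite{La62}, \cite[\S4.2]{Be02} and \cite[\S3]{ST03}.
\begin{enumerate}
\item[(L1)] Finitely generated submodules of a finite free $A$-module are closed.
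\item[(L2)] (Chinese remainder theorem.) Let $P_1,P_2,\dots$ be pairwise coprime polynomials whose roots, taken together and with multiplicity, are the zeros of a nonzero $f\in A$. Then $A/f\to\prod_nA/P_n$ is bijective, and $A/P_n$ is the ring of polynomials modulo $P_n$.
\item[(L3)] Matrices over $A$ have a Smith normal form.
\end{enumerate}
The last fact only serves to interpret our results. If $A^d/S\cong\bigoplus_{i=1}^dA/a_i$ with $a_1\mid\dots\mid a_d\ne0$, then $S$ is finitely generated, since the quotient is finitely presented. By (L3) and a comparison of Fitting ideals, $A^d$ has a basis $(b_i)$ such that $(a_ib_i)$ is a basis of $S$. So the $a_i$ are the elementary divisors.

\subsubsection{Crystalline representations}

Fix a $G_{\Qp}$-stable $\calO_E$-lattice $T\subset V$. Its Wach module $\NN(T)$ is a finite free $\Aplus$-module, with an action of $\calO_E$ and a commuting semilinear action of $\Gamma$, and $\NN(V)=\NN(T)[1/p]$. We set
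\[
 D=\Dcris(V),\qquad\calM=R\otimes D,\qquad\calN=\Nrig(V)=R\otimes_{\Bplus}\NN(V),
\]
\[
 h=r_d,\qquad D_j=\Fil^{-j}D,\qquad m_j=\#\{i:r_i>j\}=\dim_ED/D_j.
\]
On $\calM$, the group $\Gamma$ acts through the first factor, while $\vp$ and $\psi$ act as $\vp\otimes\vp$ and $\psi\otimes\vp^{-1}$. If $L\subseteq\calM$ is a module over $\Aplus$, $\Bplus$ or $R$, then $\vp^*L$ denotes the span of $\vp(L)$ over that ring. In particular $\vp^*\calM=\calM$.

We need the following results of Berger \cite[\S\S II.1--II.2, Proposition III.2.1, \S\S III.3--III.4]{Be04}.
\begin{enumerate}
\item[(W1)] There is an $E$-linear inclusion $\calN\subseteq\calM$, compatible with $\vp$ and $\Gamma$, and an isomorphism of $R$-modules
\[
 Q:=\calM/\calN\cong\bigoplus_{i=1}^d\big(R/(t/\pi)^{r_i}\big)^{\oplus[E:\Qp]}.
\]
\item[(W2)] The module $\pi^h\NN(T)$ is $\vp$-stable, and its quotient by $\vp^*(\pi^h\NN(T))$ is killed by $q^h$. Since $\vp(\pi)=q\pi$, this says that $q^h\vp^*\NN(T)\subseteq\NN(T)\subseteq\vp^*\NN(T)$.
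\item[(W3)] The comparison isomorphism $\Bt[1/t]\otimes D\cong\Bt[1/t]\otimes V$ carries $\pi^h\calN$ into $\Bt\otimes V$.
\end{enumerate}
Here $\Bt$ is the usual period ring: it satisfies $R\subset\Bt\subset\BdR^+$, and $\vp$ is bijective on it. Berger's statements concern the $\Qp$-representation underlying $V(-h)$, whose weights are non-positive. Twisting back multiplies the Wach module by $\pi^{-h}$ and $\Dcris$ by $t^{-h}$, which gives the forms above. Only (W1) is needed for Theorem~\ref{A}, and the isomorphism in (W1) is not assumed to respect $\Gamma$.

\section{Cyclotomic quotients and \texorpdfstring{$\calH(\Gamma)$}{H(Gamma)}-structure}\label{sect:main}

This section contains the proof of Theorem~\ref{A}. From now on we fix a character $\eta$ of $\Delta$.

\subsection{A twisted action of \texorpdfstring{$\gamma$}{gamma}}

On any $R$-module with a semilinear action of $\Gamma$, define the operator
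\[
 g=(1+\pi)^{(u-1)/p}\,\gamma.
\]

\begin{lemma}\label{lem:twist}
For $L=\calM$, $\calN$ or $\NN(V)$, the map $\iota(y)=e_\eta\big((1+\pi)\vp(y)\big)$ is a bijection $L\to(\vp^*L)^{\psi=0,\eta}$, and $\gamma\circ\iota=\iota\circ g$.
\end{lemma}

\begin{proof}
The first claim follows from
\[
 (\vp^*L)^{\psi=0}=\bigoplus_{\sigma\in\Delta}(1+\pi)^{\chi(\sigma)}\vp(L)=\bigoplus_{\sigma\in\Delta}\sigma\big((1+\pi)\vp(L)\big),
\]
and the second from $(1+\pi)^u\vp(\gamma y)=(1+\pi)\vp(gy)$.
\end{proof}

Both $\iota$ and its inverse $x\mapsto(p-1)\psi((1+\pi)^{-1}x)$ are continuous. In this section we use $\iota$ to make $\calM$ a topological $H$-module, on which $1+X$ acts as $g$. A finitely generated $R$-submodule of $\calM$ which is stable under $E$ and $\Gamma$ is stable under $g$, and is closed by (L1). It is therefore an $H$-submodule, because $E[X]$ is dense in $H$. This applies to $\calN$ and to each $\calN+q_n^j\calM$. Thus $Q$ is an $H$-module, each $q_n^jQ$ is a submodule, and
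\begin{equation}\label{eq:Q}
 Q\cong\calM^{\psi=0,\eta}/(\vp^*\calN)^{\psi=0,\eta}\qquad\text{as $H$-modules.}
\end{equation}

\begin{lemma}\label{lem:cyc}
With $Y$ acting as $g$, the $\Qp[Y]$-module $K_n$ is isomorphic to $\Qp[Y]/\Phi_n(Y)$.
\end{lemma}

\begin{proof}
By induction, $g^k=(1+\pi)^{(u^k-1)/p}\gamma^k$. Take $k=p^{n-1}$, so that $u^k-1$ has valuation exactly $n$. Then $\gamma^k$ acts trivially on $K_n$, and $g^k$ is multiplication by a primitive $p$-th root of unity. Hence $\Phi_n(g)=\Phi_1(g^k)=0$ on $K_n$. As $\Phi_n$ is irreducible over $\Qp$ of degree $[K_n:\Qp]$, the lemma follows.
\end{proof}

\subsection{Application to crystalline representations}

For $n\ge1$ and $j\ge0$, put $P_{n,j}=\Phi_n(u^{-j}(1+X))$. Its roots are the numbers $u^j\xi-1$ with $\xi$ a root of unity of order $p^n$. Since $u$ has infinite order, these polynomials are pairwise coprime. The roots of those with $j<k$ are exactly the zeros of $\fn_k$, all of which are simple.

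\begin{proposition}\label{prop:graded}
There is an isomorphism of $H$-modules $q_n^jQ/q_n^{j+1}Q\cong(H/P_{n,j})^{\oplus m_j}$.
\end{proposition}

\begin{proof}
Since $t/q_n$ is a unit modulo $q_n$, multiplication by $t^j$ gives a $K_n\otimes E$-linear surjection
\[
 K_n\otimes D=\calM/q_n\calM\longrightarrow q_n^jQ/q_n^{j+1}Q.
\]
It commutes with $\Gamma$ up to the character $\chi^j$, so its kernel is stable under $\Gal(K_n/\Qp)$. By Galois descent, the kernel is $K_n\otimes D'$ for an $E$-subspace $D'\subseteq D$. By (W1), the target has dimension $m_j[E:\Qp]$ over $K_n$, so $\dim_ED/D'=m_j$. The target is thus identified with $K_n\otimes E^{m_j}$, with $1+X$ acting as $u^jg\otimes1$. Now apply Lemma~\ref{lem:cyc}, noting that $E[X]/P_{n,j}=H/P_{n,j}$.
\end{proof}

\begin{theorem}[Theorem \ref{A}]\label{thm:main}
For every $\eta$, there is an isomorphism of $H$-modules
\[
 \calM^{\psi=0,\eta}/(\vp^*\calN)^{\psi=0,\eta}\cong\bigoplus_{i=1}^dH/\fn_{r_i}.
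\]
\end{theorem}

\begin{proof}
The natural map $Q\to\prod_{n\ge1}Q/q_n^hQ$ is $H$-linear, and it is bijective by (W1) and (L2) for $R$. By Proposition~\ref{prop:graded}, the graded pieces of the $q_n$-adic filtration of $Q/q_n^hQ$ are killed by the pairwise coprime polynomials $P_{n,0},\dots,P_{n,h-1}$. So $Q/q_n^hQ$ is isomorphic to their direct sum. Therefore
\[
 Q\cong\prod_{n\ge1}\ \bigoplus_{j=0}^{h-1}(H/P_{n,j})^{\oplus m_j}
 \cong\bigoplus_{i=1}^d\ \prod_{n\ge1}\ \prod_{j=0}^{r_i-1}H/P_{n,j}
 \cong\bigoplus_{i=1}^dH/\fn_{r_i},
\]
by the definition of $m_j$ and (L2) for $H$. We conclude by \eqref{eq:Q}.
\end{proof}

\begin{remark}\label{rem:critical}
A non-critical refinement need not exist, even after enlarging $E$. Let $D$ have basis $v_1,v_2,v_3$, with $p\vp(v_1)=v_1$ and $p\vp(v_i)=v_i+v_{i-1}$ for $i=2,3$. Take $\Fil^{-2}=D$, $\Fil^{-1}=\langle v_1,v_3\rangle$, $\Fil^0=\langle v_3\rangle$ and $\Fil^1=0$. The nonzero $\vp$-stable subspaces are $\langle v_1\rangle$, $\langle v_1,v_2\rangle$ and $D$, with Hodge numbers $-1,-3,-3$ and Newton numbers $-1,-2,-3$. So $D$ is weakly admissible, and comes from a crystalline representation by \cite{CF00}. Its only refinement is critical, because $v_1\in\Fil^{-1}$.
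\end{remark}

\section{The image of \texorpdfstring{$1-\vp$}{1-phi}}\label{sect:image}

We now prove Theorem~\ref{B}. Throughout this section, $N$ denotes either $\NN(V)$ or $\calN$.

\subsection{Preliminary results on Wach modules}

Let $\partial=(1+\pi)\frac{d}{d\pi}$. For $w\in\calM$ and $\xi^p=1$, write $w^{(j)}(\xi)\in\Qp(\xi)\otimes D$ for the value of $\partial^jw$ at $\pi=\xi-1$. Since $\partial\vp=p\vp\partial$, we have
\begin{equation}\label{eq:phi}
 (\vp w)^{(j)}(\xi)=p^j\vp\big(w^{(j)}(1)\big).
\end{equation}
Recall that the map $\vp^{-1}:R\to\Bt\subset\BdR^+$ is $f(\pi)\mapsto f(\zeta e^{t/p}-1)$, for a primitive $p$-th root of unity $\zeta$; see \cite{Be03}.

\begin{lemma}\label{lem:taylor}
\leavevmode
\begin{enumerate}
\item[(a)] The map $y\mapsto(y^{(j)}(1))_{0\le j\le h}$ induces a bijection $N/\pi^{h+1}N\to D^{h+1}$.
\item[(b)] An element $w\in\vp^*N$ lies in $N$ if and only if $w^{(j)}(\zeta)\in K_1\otimes\vp(D_j)$ for $0\le j<h$.
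\end{enumerate}
\end{lemma}

\begin{proof}
The rings $\Bplus$ and $R$ have the same quotients by powers of $\pi$ and of $q$. As $(t/\pi)^h$ kills $\calM/\calN$ and is a unit modulo $\pi$, we get $N/\pi^{h+1}N=\calM/\pi^{h+1}\calM$. This proves (a).

Likewise, $\vp(t/\pi)^h$ kills $\calM/\vp^*\calN$ and is a unit modulo $q$, so $\vp^*N/q^h\vp^*N=\calM/q^h\calM$. Hence the map
\[
 \rho:\vp^*N\to\bigoplus_{j=0}^{h-1}K_1\otimes\big(D/\vp(D_j)\big),\qquad w\mapsto(w^{(j)}(\zeta))_j,
\]
is surjective, and (W2) gives $\vp^*N/N\cong Q/q^hQ$. This last space has $E$-dimension $(p-1)\sum_ir_i=(p-1)\sum_jm_j$, as does the target of $\rho$. So it suffices to show that $\rho(N)=0$.

Let $w\in N$. Since $\vp^{-1}(\pi)$ is a unit of $\BdR^+$, (W3) shows that
\[
 \vp^{-1}(w)=\sum_{j\ge0}\frac{t^j}{p^jj!}\,(1\otimes\vp^{-1})\big(w^{(j)}(\zeta)\big)
\]
lies in $\BdR^+\otimes V=\Fil^0(\BdR\otimes D)$. Writing this in a basis of $D$ adapted to the filtration, we see that the coefficient of $t^j$ lies in $K_1\otimes D_j$.
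\end{proof}

\begin{lemma}\label{lem:series}
For $L=\NN(T)$, $\NN(V)$ or $\calN$, the operator $1-\vp$ maps $\pi^{h+1}L$ onto itself.
\end{lemma}

\begin{proof}
Let $(n_i)$ be an $\Aplus$-basis of the $\vp$-stable module $\pi^h\NN(T)$, and let $y=\sum_if_i\pi n_i$ with $f_i\in R$. Then
\[
 \vp^k(y)=q_1\cdots q_k\sum_{i,l}\vp^k(f_i)\,c_{ilk}\,\pi n_l\qquad\text{with }c_{ilk}\in\Aplus.
\]
On a closed disc about $0$ of radius less than $1$, the functions $\vp^k(f_i)c_{ilk}$ are bounded independently of $k$, since $\pi\mapsto(1+\pi)^p-1$ preserves the disc. Also $q_1\cdots q_k\to0$, since $p^{-k}q_1\cdots q_k\to t/\pi$. So $\sum_{k\ge0}\vp^k(y)$ converges in $\pi^{h+1}\calN$ to a preimage of $y$. If all $f_i$ lie in $\Aplus$, which is closed in $R$, then the sum lies in $\pi^{h+1}\NN(T)$. Inverting $p$ gives the remaining case.
\end{proof}

\subsection{The exact sequence}

Each $x\in\calM^{\psi=0,\eta}$ can be written uniquely as $\widehat x\cdot e_\eta(1+\pi)$ with $\widehat x\in H\otimes_ED$. Put $z_j=u^j-1$, so that $\widehat x(z_j)$ is the value of $x$ at the character $\chi^j\chi_0^{-j}\eta$. For $\xi^p=1$, we have
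\begin{equation}\label{eq:gauss}
 x^{(j)}(\xi)=\tau_j(\xi)\otimes\widehat x(z_j),\qquad\text{where }\tau_j(\xi)=\frac1{p-1}\sum_{\sigma\in\Delta}(\chi_0^j\eta^{-1})(\sigma)\,\xi^{\chi(\sigma)}.
\end{equation}
Indeed, for $\widehat x=\gamma^k\otimes v$ this follows from $\partial^j(1+\pi)^a=a^j(1+\pi)^a$, and the general case follows by linearity and continuity.

\begin{definition}\label{def:V}
For $0\le j\le h$, let
\[
 V_{j,\eta}=\begin{cases}
 \{(1-p^j\vp)v:\ v\in D,\ (1-p^{-1-j}\vp^{-1})v\in D_j\}&\text{if }\eta=\chi_0^j,\\
 \vp(D_j)&\text{otherwise.}
 \end{cases}
\]
\end{definition}

If no eigenvalue of $\vp$ lies in $p^\ZZ$, these are the subspaces used in \cite{LLZ11}. In that case $V_{j,\eta}$ is the image of $D_j$ under an automorphism of $D$, and in particular $V_{h,\eta}=D$.

\begin{theorem}[Theorem \ref{B}]\label{thm:exact}
The map $A_\eta(x)=(\widehat x(z_j))_j$ gives an exact sequence
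\[
 N^{\psi=1,\eta}\xrightarrow{1-\vp}(\vp^*N)^{\psi=0,\eta}\xrightarrow{A_\eta}\bigoplus_{j=0}^h(D/V_{j,\eta})(\chi^j\chi_0^{-j}\eta)\to0.
\]
If no eigenvalue of $\vp$ on $D$ lies in $p^\ZZ$, then the first map is injective.
\end{theorem}

\begin{proof}
Let $x\in(\vp^*N)^{\psi=0,\eta}$. If $x=(1-\vp)y$ with $y\in N$, then $\psi y=y$, and we may replace $y$ by $e_\eta y$. So, by Lemma~\ref{lem:series}, $x$ lies in the image of the first map if and only if $x+\vp y-y\in\pi^{h+1}N$ for some $y\in N$. By Lemma~\ref{lem:taylor} and \eqref{eq:phi}, this condition says that the vectors $v_j=y^{(j)}(1)$ satisfy
\begin{equation}\label{eq:cond}
 x^{(j)}(\zeta)+p^j\vp(v_j)\in K_1\otimes\vp(D_j),\qquad x^{(j)}(1)=(1-p^j\vp)v_j\qquad(0\le j\le h).
\end{equation}
Here the first relations express that $x+\vp y\in N$, and the second ones express divisibility by $\pi^{h+1}$. The $v_j$ can be prescribed freely, by Lemma~\ref{lem:taylor}(a). We may therefore treat each $j$ separately, using \eqref{eq:gauss}.

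Suppose $\eta\ne\chi_0^j$. Then $\tau_j(1)=0$. Moreover $1$ and $\tau_j(\zeta)$ are linearly independent over $\Qp$, since the primitive $p$-th roots of unity form a basis of $K_1$ with sum $-1$. So \eqref{eq:cond} forces $\widehat x(z_j)\in\vp(D_j)$, and if this holds then $v_j=0$ is a solution.

Suppose $\eta=\chi_0^j$. Then $\tau_j(1)=1$ and $\tau_j(\zeta)=-1/(p-1)$, so \eqref{eq:cond} becomes
\[
 (p^{j+1}\vp-1)v_j\in\vp(D_j),\qquad\widehat x(z_j)=(1-p^j\vp)v_j.
\]
In both cases a solution exists exactly when $\widehat x(z_j)\in V_{j,\eta}$. This proves exactness in the middle.

For surjectivity, we show that even the map
\begin{equation}\label{eq:ev}
 (\vp^*N)^{\psi=0,\eta}\to D^{h+1},\qquad x\mapsto(\widehat x(z_j))_{0\le j\le h},
\end{equation}
is onto. For $N=\calN$, the source contains $\fn_h(H\otimes_ED)$ by Theorem~\ref{thm:main}. As $\fn_h(z_j)\ne0$, the claim follows by Lagrange interpolation. For $N=\NN(V)$, it follows because $\iota(\NN(V))$ is dense in $\iota(\calN)$ and the target is finite-dimensional.

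Finally, if $\vp y=y$, then $(1-p^j\vp)y^{(j)}(1)=0$ for all $j\ge0$ by \eqref{eq:phi}. Under the hypothesis on the eigenvalues, all derivatives of $y$ at $\pi=0$ therefore vanish, and $y=0$.
\end{proof}

\section{Images of the Coleman maps and of the regulator}

We now assume that no eigenvalue of $\vp$ on $D$ lies in $p^\ZZ$. The definition of the Coleman maps rests on two results. First, $\NN(T)^{\psi=1}\cong\HIw(\Qp,T)$, since $V$ has non-negative weights and no trivial quotient \cite[Theorem A.3]{Be03}. Second, $(\vp^*\NN(T))^{\psi=0}$ is free of rank $d$ over $\calO_E[[\Gamma]]$ \cite[Theorem 3.5]{LLZ10}. Put
\[
 S=(\vp^*\NN(V))^{\psi=0,\eta},\qquad\calS=(\vp^*\calN)^{\psi=0,\eta},\qquad\omega=\prod_{j=0}^{h-1}(X-z_j).
\]
Given any $\Lambda$-basis $b_1,\dots,b_d$ of $S$, the Coleman maps on $\NN(V)^{\psi=1,\eta}$ are defined by $(1-\vp)y=\sum_i\uCol_i^\eta(y)\,b_i$.

\subsection{The Coleman maps}

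For $0\le j<h$, the vectors $\widehat b_1(z_j),\dots,\widehat b_d(z_j)$ form a basis of $D$, because \eqref{eq:ev} is surjective. Let $U_j\subseteq E^d$ be the subspace corresponding to $V_{j,\eta}$ in this basis. Let $I_i^\eta$ be the set of $j$ such that the $i$-th coordinate vanishes on $U_j$, and put $\omega_i^\eta=\prod_{j\in I_i^\eta}(X-z_j)$.

\begin{corollary}[Theorem \ref{C}]\label{cor:col}
The image of $(\uCol_1^\eta,\dots,\uCol_d^\eta)$ is $\{c\in\Lambda^d:c(z_j)\in U_j\text{ for }0\le j<h\}$, and $\image(\uCol_i^\eta)=\omega_i^\eta\Lambda$.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:exact} in coordinates. It shows that the ideal $\image(\uCol_i^\eta)$ contains $\omega$. This ideal is therefore generated by the product of the $X-z_j$ over its common zeros $z_j$. By Lagrange interpolation, every vector of $U_j$ occurs as $c(z_j)$ for some $c$ in the image, so the common zeros are those with $j\in I_i^\eta$.
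\end{proof}

\subsection{The \texorpdfstring{$p$}{p}-adic regulator}

\begin{corollary}[Theorem \ref{D}]\label{cor:reg}
Let $I=\image(\calL_V)^\eta=(1-\vp)\NN(V)^{\psi=1,\eta}$. Then $HS=\calS$, and
\[
 (H\otimes_ED)/HI\cong\bigoplus_{i=1}^dH/\lambda_{r_i}.
\]
\end{corollary}

\begin{proof}
For the first claim we use the argument of \cite{LLZ11}: the submodule $HS$ of $\calS$ is closed by (L1), and it contains the dense subspace $S=\iota(\NN(V))$.

Since $H=\Lambda+\omega H$, it follows that $\calS=S+\omega\calS$. By Theorem~\ref{thm:exact} we have $\omega S\subseteq I$, so $\omega\calS\subseteq HI$. Hence the kernel of $A_\eta$ on $\calS$ is $I+\omega\calS=HI$. Theorems~\ref{thm:main} and~\ref{thm:exact} now give an exact sequence
\[
 0\to\bigoplus_{j=0}^{h-1}\big(H/(X-z_j)\big)^{\oplus m_j}\to(H\otimes_ED)/HI\to\bigoplus_{i=1}^dH/\fn_{r_i}\to0.
\]
The outer terms are killed by $\omega$ and $\fn_h$ respectively. These generate the unit ideal, so the sequence splits. As $\lambda_k$ is a nonzero constant times $\fn_k\prod_{j<k}(X-z_j)$, the Chinese remainder theorem gives the result.
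\end{proof}

\subsection{Integral structure}

\begin{corollary}[Theorem \ref{E}]\label{cor:int}
Suppose that $b_1,\dots,b_d$ is an $\calO_E[[X]]$-basis of $(\vp^*\NN(T))^{\psi=0,\eta}$. Then $J=\uCol_i^\eta(\NN(T)^{\psi=1,\eta})$ is a submodule of finite index in $\omega_i^\eta\calO_E[[X]]$. If $d=2$ and $r_1=0$, then $I_1^\eta\cap I_2^\eta=\varnothing$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:series}, the cokernel of $1-\vp:\NN(T)^{\psi=1,\eta}\to(\vp^*\NN(T))^{\psi=0,\eta}$ is a subquotient of $\vp^*\NN(T)/\pi^{h+1}\NN(T)$. By (W2), the latter module is killed by the distinguished polynomial $\pi^{h+1}q^h$, so it is finitely generated over $\Zp$. The same is then true of $\calO_E[[X]]/J$, which is a quotient of the cokernel.

By Corollary~\ref{cor:col}, $J[1/p]=\omega_i^\eta\Lambda$. Since $\omega_i^\eta$ is distinguished, $J\subseteq\omega_i^\eta\calO_E[[X]]$. The quotient is a finitely generated torsion $\Zp$-module, hence finite.

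If $d=2$ and $r_1=0$, then each $U_j$ is a line in $E^2$, so the two coordinates cannot both vanish on it.
\end{proof}

\end{document}
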